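\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.06in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\inte}{int}

\title{The Truncated Signatures of Simple Planar Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

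\begin{document}

\maketitle

\begin{abstract}
We determine, for every level $N$, which elements of the free nilpotent group are truncated signatures of planar Jordan curves. The only constraints are the inequalities of Markov's $L$-problem for the moments of the enclosed domain. When these inequalities are strict, all the remaining coordinates of the signature may be prescribed arbitrarily and are realized by a simple polygon. When one of them is an equality, the curve is unique. It follows that a Jordan curve is determined by its signature up to level $N$ if and only if it bounds the positivity set of a polynomial of degree at most $N-2$. We then describe all limits of signatures along uniform approximations of a continuous Jordan curve of zero area. Finally, we show that open arcs are subject to no constraint: in any Lie group, the holonomy of a planar path with distinct endpoints is the holonomy of a simple arc with the same endpoints.
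\end{abstract}

\tableofcontents

\newpage

K.-T. Chen \cite{chen} attached to a path the sequence of its iterated integrals, now called its signature. The signature is the basic object of rough path theory \cite{fv}, and by the theorem of Hambly and Lyons \cite{hl} it determines a rectifiable path up to tree-like pieces. Its truncation at level $N$ takes values in the free nilpotent group of step $N$, and Chow's theorem says that every element of this group occurs. The paths supplied by Chow's theorem are built from commutators, and in the plane they generally cross themselves many times.

For simple planar curves, the signature is tied to the geometry of the enclosed domain by Green's formula. Werness \cite{werness} used this link to compute the first levels of the expected signature of SLE. Boedihardjo, Ni and Qian \cite{bnq} identified a family of coefficients of the log-signature of a closed path with the moments of its winding number. They deduced that the first four levels are functions of the winding number, and showed that this fails at level five. Boedihardjo and Geng \cite{bg} studied Green's formula and the signature for Jordan curves of finite $p$-variation, $p<2$. The behaviour of the second level under approximation of a Jordan curve is central to recent work on inscribed rectangles \cite{gl,ai}.

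These results show that Chow's theorem cannot hold for Jordan curves, since the moments of a domain satisfy inequalities. They leave open the inverse problem: \emph{which truncated signatures are signatures of simple curves?} Moments account for only $N(N-1)/2$ coordinates, whereas the dimension of the group grows exponentially with $N$. To our knowledge, the possible values of the other coordinates have not been determined at any level at which they exist, that is, for any $N\ge 5$.

We solve this problem at all levels. The level $N$ signature of a closed path determines a linear functional $m$ on polynomials of degree at most $N-2$, which for a positively oriented Jordan curve is integration over the interior. Clearly such a functional satisfies
\[
m(p)\le \int_{\R^2}\max(p,0)\qquad\text{for all }p .
\]
We prove that whenever these inequalities are strict for $p\neq0$, \emph{every} group element with moments $m$ is the signature of a simple closed polygon. In the case of equality there is at most one curve. For open arcs we show that simplicity imposes no condition at all, in the free nilpotent group or in any other Lie group.

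The proof attaches to a curve finitely many small lobes, each through a thin corridor which spirals around it. The spirals do not affect the moments, but they conjugate the contribution of each lobe. An induction on $N$ shows that the conjugating elements can be chosen freely while the lobes stay fixed, and a lemma on nilpotent groups concludes. Several ingredients are classical. The duality for the moment problem goes back to Markov, Akhiezer and Krein \cite{ak}; see Putinar \cite{putinar} for the planar case. The passage from approximate to exact realization is a standard device of control theory \cite{krener}. Lemma \ref{lem.conj} is the Lie group form of a well-known fact on commutators \cite{segal}. That a small spiral can carry a large area integral is familiar from the square peg problem \cite{gl}.

Our results concern truncated signatures. The construction gives no bound on the length of the curves, and we do not describe the untruncated signatures of simple curves.

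\paragraph{Outline}
Section \ref{sec.prelim} collects the facts we need on signatures, moments and polygons. Section \ref{sec.jordan} contains the main result, the characterization of the signatures of Jordan curves (Theorem \ref{thm.main}), and its consequence for identifiability (Corollary \ref{cor.ident}). In Section \ref{sec.continuous} we determine the limits of signatures along approximations of continuous Jordan curves (Theorem \ref{thm.limit}). Section \ref{sec.lie} treats open arcs and general Lie groups (Theorem \ref{thm.arcs}).

\section{Preliminaries}\label{sec.prelim}

\subsection{Truncated signatures}

Fix $N\ge2$. Let $e_1,e_2$ be the standard basis of $\R^2$, let $\fg$ be the free nilpotent Lie algebra of step $N$ on $e_1,e_2$, and let $G=G^N=\exp\fg$, viewed inside the truncated tensor algebra. The \emph{signature} at level $N$ of a rectifiable path $\gamma:[0,1]\to\R^2$ is
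\[
S(\gamma)=1+\sum_{n=1}^N\int_{0<t_1<\dots<t_n<1}d\gamma(t_1)\otimes\dots\otimes d\gamma(t_n)\in G .
\]
We write $\gamma*\eta$ for concatenation, $\bar\gamma$ for the reversed path, and $[u,v]$ for the segment from $u$ to $v$. We recall from \cite[Ch.~7]{fv} that
\[
S(\gamma*\eta)=S(\gamma)S(\eta),\qquad S(\bar\gamma)=S(\gamma)^{-1},\qquad S([u,v])=\exp(v-u).
\]
We also use Chow's theorem in the following form: a connected Lie group whose Lie algebra is generated by $X$ and $Y$ is generated, as an abstract group, by $\exp(\R X)$ and $\exp(\R Y)$. In particular every element of $G$ is the signature of a polygonal path.

Let $\pi:G\to\R^2$ be the projection to the first level, so that $\pi(S(\gamma))=\gamma(1)-\gamma(0)$. Put
\[
J=[e_1,e_2],\qquad \fk=[\fg,\fg],\qquad \fk'=[\fk,\fk],\qquad K=\exp\fk=\ker\pi,\qquad K'=\exp\fk'.
\]
Thus $K$ is the set of signatures of closed paths, and $K'$ is its commutator subgroup. Both are normal in $G$. The lowest degree elements of $\fk'$ are $[J,[e_1,J]]$ and $[J,[e_2,J]]$, so $K'$ is trivial if and only if $N\le4$.

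\subsection{Signatures of closed paths and moments}

Let $\cP$ be the space of real polynomials in $(x,y)$ of degree at most $N-2$, and $\cP^*$ its dual. For a bounded measurable set $E$ and a closed rectifiable path $\gamma$, define $m_E,m_\gamma\in\cP^*$ by
\[
m_E(p)=\int_Ep,\qquad m_\gamma(x^ay^b)=\frac1{a+1}\int_\gamma x^{a+1}y^b\,dy .
\]
By Green's formula, $m_\gamma(p)$ is the integral of $p$ against the winding number of $\gamma$. In particular $m_\gamma=m_\Omega$ when $\gamma$ is a positively oriented Jordan curve with interior $\Omega$. Boundaries of rectangles are always oriented counterclockwise.

\begin{lemma}\label{lem.rect}
If $R$ ranges over a non-empty open set of rectangles with sides parallel to two given perpendicular axes, then the functionals $m_R$ span $\cP^*$.
\end{lemma}

\begin{proof}
Use coordinates along the given axes. Suppose that $\int_{a}^{a'}\int_{b}^{b'}p=0$ for $(a,a',b,b')$ in an open set. Differentiating in $a'$ and $b'$ shows that $p$ vanishes on an open set, so $p=0$.
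\end{proof}

The next lemma is a reformulation of the relation between moments and the log-signature found in \cite{bnq}. We include a short proof.

\begin{lemma}\label{lem.mu}
There is a continuous, open, surjective homomorphism $\mu:K\to\cP^*$ with kernel $K'$ such that $\mu(S(\gamma))=m_\gamma$ for every closed rectifiable path $\gamma$ based at $0$.
\end{lemma}

\begin{proof}
If $\gamma(0)=0$, the symmetric part of level $n$ of $S(\gamma|_{[0,t]})$ is $\gamma(t)^{\otimes n}/n!$. Hence $\int_\gamma x^{a+1}y^b\,dy$ is a fixed linear function of level $a+b+2$ of $S(\gamma)$. This defines a continuous map $\mu$. It is a homomorphism because every element of $K$ is the signature of a loop at $0$ and $m_{\gamma*\eta}=m_\gamma+m_\eta$.

Since $\cP^*$ is abelian, $\mu$ is induced by a linear map $\fk/\fk'\to\cP^*$. Its image contains $m_R$ for each rectangle $R$: go from $0$ to $\partial R$, around $\partial R$, and back. By Lemma \ref{lem.rect} the map is onto. Now $\fk$ is the ideal generated by $J$, and $\ad_{e_1},\ad_{e_2}$ commute on $\fk/\fk'$ because their commutator is $\ad_J$. So $\fk/\fk'$ is spanned by the elements $\ad_{e_1}^a\ad_{e_2}^bJ$ with $a+b\le N-2$. There are $\dim\cP$ of them, so the linear map is an isomorphism.
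\end{proof}

If $\ell$ is a closed path based at $v$ and $a\in G$ satisfies $\pi(a)=v$, we may write $a=S(c)$ for a path $c$ from $0$ to $v$. Applying the lemma to $c*\ell*\bar c$ gives
\begin{equation}\label{eq.base}
\mu\big(aS(\ell)a^{-1}\big)=m_\ell .
\end{equation}

\subsection{A characterization of the moment body}

For a measurable function $\rho:\R^2\to[0,1]$ with bounded support, put $m_\rho(p)=\int p\rho$. Let $\cM\subset\cP^*$ be the set of all such functionals. Write $p_+=\max(p,0)$. The following duality is classical \cite{ak,putinar}.

\begin{lemma}\label{lem.body}
A functional $m\in\cP^*$ lies in the interior of $\cM$ if and only if
\begin{equation}\label{eq.strict}
m(p)<\int_{\R^2}p_+\qquad\text{for every }p\in\cP\setminus\{0\},
\end{equation}
where the right-hand side may be infinite.
\end{lemma}

\begin{proof}
The set $\cM$ is convex, contains $0$ and spans $\cP^*$, so it has interior points. Moreover $\sup_{m'\in\cM}m'(p)=\int p_+$. A non-zero linear form does not attain its supremum at an interior point, which gives \eqref{eq.strict}. If $m$ is not an interior point, the separation theorem gives $p\neq0$ with $m(p)\ge\int p_+$.
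\end{proof}

\subsection{Limits of simple polygons}

We say that a polygonal path $\gamma$ is a \emph{limit} of polygonal paths $\gamma_\delta$ if these have a fixed number of vertices, and their vertices converge to a list of vertices describing $\gamma$. The list may contain repetitions and points inside edges. In this case $S(\gamma_\delta)\to S(\gamma)$.

Given a simple polygon, closed or not, move the line of each edge by a distance $\delta$ to a given side and intersect consecutive lines. For small $\delta$ the resulting \emph{parallel polygons} are simple, they are disjoint for distinct $\delta$, and their vertices depend continuously on $\delta$.

\begin{lemma}[Spirals]\label{lem.spiral}
Let $P_0,\dots,P_r$ be simple closed polygons, each lying in the interior of the previous one. Let $[u,v]$ be a segment from the exterior of $P_0$ to the interior of $P_r$ which meets each $P_i$ at a single point $z_i$, perpendicularly and not at a vertex. Regard $P_i$ as a counterclockwise loop at $z_i$. For all $n_0,\dots,n_r\in\Z$, the path
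\[
[u,z_0]*P_0^{n_0}*[z_0,z_1]*P_1^{n_1}*\dots*P_r^{n_r}*[z_r,v]
\]
is a limit of simple polygonal arcs from $u$ to $v$ which agree with $[u,v]$ outside any given neighbourhood of $\bigcup_iP_i$.
\end{lemma}

\begin{proof}
The changes take place in disjoint neighbourhoods of the $P_i$, so consider one polygon $P$ with exponent $n\ne0$. For $0\le j\le|n|$, let $P^{(j)}$ be the inner parallel polygon at distance $j\delta$, and let $w_j$ be its intersection with $[u,v]$. Arrive at $w_0$ along the segment. For $j=0,\dots,|n|-1$, follow $P^{(j)}$ from $w_j$ in the direction given by the sign of $n$, stop at distance $\delta$ before returning to $w_j$, and go straight to $w_{j+1}$. From $w_{|n|}$ continue along the segment.

The interior of the $j$-th connecting piece lies strictly between $P^{(j)}$ and $P^{(j+1)}$, so the arc is simple. Let $\delta\to0$.
\end{proof}

\begin{lemma}[Corridors]\label{lem.corridor}
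Let $\gamma$ be a simple polygon, closed or not, and let $V$ be a closed rectangle disjoint from $\gamma$. Let $c$ be a simple polygonal arc which leaves $\gamma$ on its right side, ends on $\partial V$, and meets $\gamma\cup V$ only at its endpoints, perpendicularly and not at vertices. Then the path obtained by inserting $c*\partial V*\bar c$ into $\gamma$ is a limit of simple polygons with the same endpoints as $\gamma$.
\end{lemma}

\begin{proof}
Replace $c$ and $\bar c$ by the parallel arcs at distance $\delta$ on the right and on the left of $c$, respectively. Delete the pieces of $\gamma$ and $\partial V$ of length $2\delta$ which lie between these arcs. The resulting polygon is simple. It keeps the corridor and $V$ on its left, so it traverses $\partial V$ counterclockwise. Let $\delta\to0$.
\end{proof}

\section{Signatures of Jordan curves}\label{sec.jordan}

We first study the signatures that can be produced by modifying a curve inside a small square (Sections \ref{sec.local} and \ref{sec.induction}). The characterization follows in Section \ref{sec.char}.

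\subsection{Local modifications of a segment}\label{sec.local}

\begin{definition}
A \emph{window} is a closed square $B$ together with an oriented segment $\sigma$ joining the midpoints of two opposite sides. A \emph{crossing} of $B$ is a simple polygonal arc $\alpha$ with the same initial and final points as $\sigma$, whose other points lie in $\inte B$. We set
\[
C(B)=\{S(\alpha)S(\sigma)^{-1}:\ \alpha\text{ is a crossing of }B\}\subset K .
\]
We call $B$ a window \emph{of} a simple polygon $\gamma$ if $\gamma\cap B=\sigma$ with matching orientations.
\end{definition}

If $B$ is a window of $\gamma$, replacing $\sigma$ by a crossing leaves $\gamma$ simple.

\begin{lemma}\label{lem.open}
For every window $B$, the set $C(B)$ has non-empty interior in $K$.
\end{lemma}

\begin{proof}
Let $X_+,X_-\in\R^2$ be the unit vectors making angles $\pm\pi/4$ with $\sigma$, and put
\[
\Psi_n(t)=\exp(t_1X_+)\exp(t_2X_-)\cdots\exp(t_{2n-1}X_+)\exp(t_{2n}X_-),\qquad t\in\R^{2n}.
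\]
By Chow's theorem the images of the maps $\Psi_n$ cover $G$, so one of them has positive measure. By Sard's theorem, this $\Psi_n$ is a submersion at some point. Since it is analytic, it is a submersion on a dense set, hence at a point $t^0$ whose coordinates are positive and as small as we like.

For $t$ near $t^0$, let $\alpha_t$ start at the initial point of $\sigma$, follow the edges $t_1X_+,t_2X_-,\dots$, and then go straight to the final point of $\sigma$. This arc is a graph over $\sigma$, and it is a crossing of $B$. The values $\Psi_n(t)$ cover a neighbourhood of $\Psi_n(t^0)$ in $G$, hence a neighbourhood in the coset $K\Psi_n(t^0)$. For the values in this coset, the last edge of $\alpha_t$ does not depend on $t$. So the elements $S(\alpha_t)S(\sigma)^{-1}$ cover an open subset of $K$.
\end{proof}

For each window fix a non-empty open set $O(B)\subset K$ contained in $C(B)$, and put
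\[
\cN(B)=\mu\big(aO(B)a^{-1}\big),
\]
where $a\in G$ is any element such that $\pi(a)$ is the initial point of $\sigma$. By Lemma \ref{lem.mu} and \eqref{eq.base}, this is a non-empty open subset of $\cP^*$ which does not depend on $a$, and its elements have the form $m_{\alpha*\bar\sigma}$. The winding number of $\alpha*\bar\sigma$ is the difference of the indicator functions of the parts of $B$ to the left of $\alpha$ and of $\sigma$. Hence
\begin{equation}\label{eq.small}
|m(p)|\le\int_B|p|\qquad\text{for }m\in\cN(B),\ p\in\cP .
\end{equation}

A small window thus has a small effect on the moments. The key fact is that its effect on the other coordinates is unrestricted.

\begin{proposition}\label{prop.dense}
For every $N\ge2$ and every window $B$, the closure of $C(B)$ contains $K'$.
\end{proposition}

We prove this by induction on $N$ in Section \ref{sec.induction}. The following consequence is used both in the induction and in the main theorem.

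\begin{lemma}\label{lem.two}
Assume that Proposition \ref{prop.dense} holds at level $N$. Let $(B_1,\sigma_1)$ and $(B_2,\sigma_2)$ be windows, and let $\gamma=\gamma_0*\sigma_1*\gamma_1*\sigma_2*\gamma_2$ be a polygonal path starting at $0$. For every $k\in K$ with $\mu(k)\in\cN(B_1)$, there are crossings $\alpha_1,\alpha_2$ of $B_1,B_2$ such that
\[
S(\gamma_0*\alpha_1*\gamma_1*\alpha_2*\gamma_2)=k\,S(\gamma).
\]
\end{lemma}

\begin{proof}
Put $a=S(\gamma_0)$, $b=S(\gamma_0*\sigma_1*\gamma_1)$ and $c_i=S(\alpha_i)S(\sigma_i)^{-1}$. The left-hand side equals
\[
(ac_1a^{-1})(bc_2b^{-1})S(\gamma).
\]
Since $\ker\mu=K'$, we can write $k=(aoa^{-1})z$ with $o\in O(B_1)$ and $z\in K'$. By assumption we can choose $c_2\in C(B_2)$ arbitrarily close to $b^{-1}zb\in K'$. Then
\[
c_1=a^{-1}k\,(bc_2b^{-1})^{-1}a
\]
belongs to $K$ and is close to $o$. Hence $c_1\in O(B_1)\subset C(B_1)$.
\end{proof}

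\subsection{Conjugation by spirals}\label{sec.induction}

In this subsection rectangles have sides parallel to the coordinate axes. We show that a simple arc entering a square can have almost any signature, and still leave room at the centre. It is essential that this room does not depend on the signature.

\begin{lemma}\label{lem.cell}
Assume that Proposition \ref{prop.dense} holds at level $N$. Let $D$ be a square with centre $o$, and let $u$ be the midpoint of its top side. There is a closed rectangle $R^*\subset\inte D$, with $o\in\inte R^*$, which has the following property.

For $v\in[u,o]\cap\inte R^*$, consider the simple polygonal arcs $c$ from $u$ to $v$ which start vertically, lie in $\{u\}\cup\inte D$, and satisfy $c\cap R^*=[u,v]\cap R^*$. Their signatures are dense in $\pi^{-1}(v-u)$.
\end{lemma}

\begin{proof}
Signatures are invariant under translation, so take $u=0$. Let $d=\dim\cP$. By Lemma \ref{lem.rect} we can successively choose rectangles
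\[
D\supset R_0\supset R_1\supset\dots\supset R_d\supset R^*,
\]
each contained in the interior of the previous one and containing $o$ in its interior, such that $m_{R_1},\dots,m_{R_d}$ is a basis of $\cP^*$. Let $z_i$ be the point where $[0,o]$ meets $\partial R_i$, and put
\[
\ell_i=S\big([0,z_i]*\partial R_i*[z_i,0]\big),\qquad\text{so that}\quad\mu(\ell_i)=m_{R_i}.
\]
On the bottom side of $R_0$ choose two disjoint windows $B_1,B_2$ of $\partial R_0$, met in this order, contained in $\inte D$ and disjoint from $R_1$. Let $\cN_0=\cN(B_1)+m_{R_0}$, and fix $m_0\in\cN_0$. By Lemma \ref{lem.two}, every $h\in K$ with $\mu(h)\in\cN_0$ has the form
\begin{equation}\label{eq.h}
h=S\big([0,z_0]*P*[z_0,0]\big),
\end{equation}
where $P$ is a simple closed polygon which agrees with $\partial R_0$ outside $B_1\cup B_2$. Such a polygon has $R_1$ in its interior.

An element of $\pi^{-1}(v)$ can be written as $kS([0,v])$ with $k\in K$. For a positive integer $M$, let $n_1,\dots,n_d$ be the integer parts of the coordinates of $\mu(k)-Mm_0$ in the basis $(m_{R_i})$. Define
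\[
h=\exp\Big(\frac1M\log\big(k\,(\ell_1^{n_1}\cdots\ell_d^{n_d})^{-1}\big)\Big)\in K .
\]
Then $k=h^M\ell_1^{n_1}\cdots\ell_d^{n_d}$, and
\[
\mu(h)=\frac1M\Big(\mu(k)-\sum_{i=1}^dn_im_{R_i}\Big)=m_0+O(1/M).
\]
For large $M$ we have $\mu(h)\in\cN_0$, so $h$ has the form \eqref{eq.h}. The path
\[
[0,z_0]*P^M*[z_0,z_1]*(\partial R_1)^{n_1}*\dots*(\partial R_d)^{n_d}*[z_d,v]
\]
therefore has signature $kS([0,v])$. By Lemma \ref{lem.spiral} it is a limit of arcs of the required kind.
\end{proof}

The next lemma is the analogue for Lie groups of a standard fact on finitely generated nilpotent groups; see \cite[Sec.~1.2]{segal}.

\begin{lemma}\label{lem.conj}
Let $x_1,\dots,x_d\in K$ be such that $\mu(x_1),\dots,\mu(x_d)$ span $\cP^*$. Every $g\in K$ with $\mu(g)=\sum_i\mu(x_i)$ can be written as
\[
g=(k_1x_1k_1^{-1})\cdots(k_dx_dk_d^{-1}),\qquad k_1,\dots,k_d\in K .
\]
\end{lemma}

\begin{proof}
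Let $\fk_1=\fk$, $\fk_{j+1}=[\fk_j,\fk]$ and $K_j=\exp\fk_j$, so that $K_2=K'$. We show by induction on $j\ge1$ that the identity can be achieved modulo $K_{j+1}$. For $j=1$ take $k_i=1$.

Suppose that $g=y_1\cdots y_d\exp\zeta$, where $y_i=k_ix_ik_i^{-1}$ and $\zeta\in\fk_{j+1}$. The elements $\log y_i$ span $\fk$ modulo $\fk_2$. Hence there are $\xi_i\in\fk_j$ with
\[
\zeta\equiv\sum_{i=1}^d[\xi_i,\log y_i]\pmod{\fk_{j+2}} .
\]
Modulo $K_{j+2}$, the subgroup $K_{j+1}$ is central and
\[
\exp(\xi_i)\,y_i\exp(-\xi_i)\equiv y_i\exp[\xi_i,\log y_i].
\]
Replacing $k_i$ by $\exp(\xi_i)k_i$ thus gives the identity modulo $K_{j+2}$. Since $K$ is nilpotent, the process ends after finitely many steps.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.dense}]
For $N\le4$ we have $K'=\{1\}\subset C(B)$. Let $N\ge5$ and assume the proposition at level $N-1$. Rotations of the plane act on $G$ by automorphisms preserving $K'$. We may therefore assume that $\sigma=[0,Le_1]$ with $L>0$.

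\emph{Step 1: the lobes.} Let $d=\dim\cP$, taken at level $N$. Choose disjoint squares $D_1,\dots,D_d\subset\inte B$, ordered from left to right, whose top sides lie on $\sigma$. Let $u_i$ be the midpoint of the top side of $D_i$ and $o_i$ its centre. Let $R_i^*\subset D_i$ be given by Lemma \ref{lem.cell} at level $N-1$.

By Lemma \ref{lem.rect} at level $N$, we can successively choose rectangles $V_i\subset\inte R^*_i$, with $o_i\in\inte V_i$, such that $m_{V_1},\dots,m_{V_d}$ is a basis of $\cP^*$. Let $v_i$ be the point where $[u_i,o_i]$ meets $\partial V_i$, and regard $\partial V_i$ as a loop at $v_i$. Put
\[
b_i=S([0,u_i]*[u_i,v_i]),\qquad x_i=b_iS(\partial V_i)b_i^{-1}.
\]
By \eqref{eq.base}, $\mu(x_i)=m_{V_i}$.

\emph{Step 2: the corridors.} Let $g\in K$ satisfy $\mu(g)=\sum_im_{V_i}$. Lemma \ref{lem.conj} gives $k_i\in K$ such that
\begin{equation}\label{eq.target}
g=\prod_{i=1}^d(k_ib_i)\,S(\partial V_i)\,(k_ib_i)^{-1}.
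\end{equation}
Let $c_i$ be an arc from $u_i$ to $v_i$ as in Lemma \ref{lem.cell}. It meets $\sigma\cup V_i$ only at its endpoints. Insert $c_i*\partial V_i*\bar c_i$ into $\sigma$ at $u_i$ for each $i$, and call the resulting path $\beta$. By Lemma \ref{lem.corridor}, $\beta$ is a limit of crossings of $B$. Hence the closure of $C(B)$ contains
\begin{equation}\label{eq.beta}
S(\beta)S(\sigma)^{-1}=\prod_{i=1}^da_i\,S(\partial V_i)\,a_i^{-1},\qquad a_i=S([0,u_i])S(c_i).
\end{equation}
The kernel of the projection $G^N\to G^{N-1}$ is central. So the right-hand side of \eqref{eq.beta} is a continuous function of the images of the $a_i$ in $G^{N-1}$. By Lemma \ref{lem.cell} at level $N-1$, these images can be made arbitrarily close to those of the $k_ib_i$. Comparing with \eqref{eq.target}, we conclude that
\[
\mu^{-1}\Big(\sum_im_{V_i}\Big)\subset\overline{C(B)} .
\]

\emph{Step 3: shrinking the lobes.} The squares $D_i$ can be taken arbitrarily small, and then $\sum_im_{V_i}\to0$. Since $\mu$ is open, every point of $K'=\mu^{-1}(0)$ is a limit of points of the corresponding fibres. Hence $K'\subset\overline{C(B)}$.
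\end{proof}

Lemmas \ref{lem.two} and \ref{lem.cell} now hold at every level.

\subsection{A characterization of the signatures of Jordan curves}\label{sec.char}

From now on Jordan curves are positively oriented, based at $0$, and considered up to increasing reparametrization. Reversing the orientation replaces the signature by its inverse.

\begin{theorem}\label{thm.main}
Let $N\ge2$, $g\in K$ and $m=\mu(g)$.
\begin{enumerate}[(i)]
\item If $m(p)<\int p_+$ for every non-zero $p\in\cP$, then $g$ is the signature of infinitely many Jordan curves, which may be taken to be polygons.
\item Suppose that $m(p)\ge\int p_+$ for some non-zero $p\in\cP$. Then at most one rectifiable Jordan curve has moments $m$. If there is one, then $m(p)=\int p_+$ and the interior of the curve equals $\{p>0\}$ up to a null set.
\end{enumerate}
Thus the level $N$ signatures of rectifiable Jordan curves are the elements of $\mu^{-1}(\inte\cM)$, together with the signatures of the Jordan curves whose interior is, up to a null set, the positivity set of a polynomial of degree at most $N-2$.
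\end{theorem}

\begin{proof}
We start with (ii). Let $\Omega$ be the interior of a rectifiable Jordan curve with moments $m$. Then $m(p)=\int_\Omega p\le\int p_+$, so equality holds. Since $\{p=0\}$ is a null set, $\Omega=\{p>0\}$ almost everywhere. This determines $\overline\Omega$, which is the support of Lebesgue measure restricted to $\Omega$. A Jordan domain is the interior of its closure, so $\Omega$ and its boundary are determined as well.

We now prove (i). By Lemma \ref{lem.body}, $m\in\inte\cM$.

\emph{Step 1: reserving two windows.} For $\varepsilon>0$ let $B_0=[-\varepsilon,\varepsilon]^2$ and $Q=[0,\varepsilon/2]^2$. On the bottom side of $Q$ choose two disjoint windows $B_1,B_2\subset B_0$ of $\partial Q$, met in this order. Fix $m_1\in\cN(B_1)$.

There are densities $\rho_0,\dots,\rho_d$, independent of $\varepsilon$, such that $m$ lies in the interior of the simplex with vertices $m_{\rho_i}\in\cM$. As $\varepsilon\to0$, the moments of $\rho_i1_{\R^2\setminus B_0}$ tend to $m_{\rho_i}$, and $m_1+m_Q\to0$ by \eqref{eq.small}. For every small $\varepsilon$ there is therefore a density $\rho:\R^2\to[0,1]$, with bounded support and vanishing on $B_0$, such that
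\begin{equation}\label{eq.split}
m=m_1+m_Q+m_\rho .
\end{equation}

\emph{Step 2: approximating the moments.} Take the grid of mesh $\varepsilon/n$. In each cell $E$ outside $B_0$ with $\int_E\rho>0$, place a concentric closed square of area $(1-1/n)\int_E\rho$. This gives finitely many disjoint squares $W_j$, all disjoint from $B_0$. As polynomials are uniformly continuous on bounded sets, $\sum_jm_{W_j}\to m_\rho$ when $n\to\infty$.

Starting from $\partial Q$, attach the squares $W_j$ one at a time. At each stage, the union of $B_1$, $B_2$ and the region bounded by the current polygon is a closed polygonal disc, disjoint from the remaining squares. The complement of finitely many disjoint closed polygonal discs is connected. So we can join the polygon to the next square by a simple polygonal arc which avoids the windows and the other squares, and apply Lemma \ref{lem.corridor} with a thin corridor.

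We obtain a simple closed polygon $P$ based at $0$, of which $B_1$ and $B_2$ are still windows, with $m_P$ arbitrarily close to $m_Q+m_\rho$. By \eqref{eq.split}, and because $\cN(B_1)$ is open, we can arrange that
\[
m-m_P\in\cN(B_1).
\]

\emph{Step 3: exact correction.} The element $k=gS(P)^{-1}\in K$ satisfies $\mu(k)\in\cN(B_1)$. By Lemma \ref{lem.two}, we can replace the two segments in $B_1,B_2$ by crossings so that the signature becomes $kS(P)=g$. The new polygon is simple. Its signed area is $m(1)$, which is positive by the hypothesis applied to $p=-1$, so it is positively oriented.

This polygon has a corner at $(\varepsilon/2,\varepsilon/2)$. Since $\varepsilon$ can be any small number, we obtain infinitely many distinct polygons.
\end{proof}

\begin{corollary}[Identifiability]\label{cor.ident}
A rectifiable Jordan curve is the only rectifiable Jordan curve with its level $N$ signature if and only if its interior equals $\{p>0\}$ up to a null set, for some polynomial $p$ of degree at most $N-2$.
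\end{corollary}

\begin{proof}
If the interior $\Omega$ has this form, apply Theorem \ref{thm.main}(ii). Otherwise $\int_\Omega p<\int p_+$ for every non-zero $p\in\cP$, and Theorem \ref{thm.main}(i) applies.
\end{proof}

\begin{example}[Levels four and five]
Let $N=4$. Write $A=m(1)$ and, when $A>0$, let $\Sigma$ be the covariance matrix of $m/A$. Condition \eqref{eq.strict} for $p\le0$ says that $A>0$ and $\Sigma$ is positive definite. The only other quadratic polynomials with $\int p_+<\infty$ are
\[
p(z)=c-(z-z_0)^\top T(z-z_0),\qquad c>0,\quad T\text{ positive definite},
\]
for which $\int p_+=\pi c^2/(2\sqrt{\det T})$. Optimizing over $z_0$, $c$ and $T$ turns \eqref{eq.strict} into
\[
0<A<4\pi\sqrt{\det\Sigma}.
\]
The exceptional curves of Theorem \ref{thm.main}(ii) are the ellipses.

At level $N=5$ two coordinates which are not moments appear, in the directions $[J,[e_1,J]]$ and $[J,[e_2,J]]$. If the ten moments of degree at most three satisfy \eqref{eq.strict}, these two coordinates take every value in $\R^2$ on simple polygons with exactly those moments.
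\end{example}

\begin{example}[Polygons]
No simple closed polygon is determined among simple closed polygons by finitely many levels of its signature. Indeed, suppose that its interior equals $\{p>0\}$ almost everywhere. Then $p$ changes sign across an edge, so the equation of the line containing this edge divides $p$ to an odd order. Hence $p$ changes sign across all but finitely many points of the line. The set $\{p>0\}$ is then unbounded, a contradiction. So Theorem \ref{thm.main}(i) applies at every level.
\end{example}

\section{Extension to continuous Jordan curves}\label{sec.continuous}

One may try to define the iterated integrals of a non-rectifiable Jordan curve by approximating it with rectifiable Jordan curves. The next result says exactly which part of the signature is defined by this procedure.

\begin{theorem}\label{thm.limit}
Let $\gamma$ be a continuous Jordan curve whose image has zero area, and let $\Omega$ be its interior. For $g\in G$, the following are equivalent:
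\begin{enumerate}[(i)]
\item there are rectifiable Jordan curves $\gamma_n$, converging uniformly to $\gamma$, with $S(\gamma_n)\to g$;
\item $g\in K$ and $\mu(g)=m_\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\gamma_n\to\gamma$ uniformly, and let $\Omega_n$ be the interiors. At each point off the image of $\gamma$, the winding number of $\gamma_n$ is eventually that of $\gamma$. So $1_{\Omega_n}\to1_\Omega$ almost everywhere. The sets $\Omega_n$ are uniformly bounded, so $m_{\Omega_n}\to m_\Omega$. This shows that (i) implies (ii).

Assume (ii). Every Jordan curve is a uniform limit of simple closed polygons $P_n$; see \cite{bg}. After small translations they are based at $0$, and they are positively oriented for large $n$. By the first paragraph $m_{P_n}\to m_\Omega$. Since $\mu$ is open, there are $g_n\to g$ with $\mu(g_n)=m_{P_n}$, that is, $g_n\in K'S(P_n)$.

Choose a window $B_n$ of $P_n$ of diameter less than $1/n$. Replacing its segment by a crossing changes the signature to $(aca^{-1})S(P_n)$, where $a\in G$ is fixed and $c\in C(B_n)$ is arbitrary. By Proposition \ref{prop.dense} and the normality of $K'$, we can make this element as close to $g_n$ as we wish. Parametrize the crossing over the time interval of the segment it replaces. The modified polygons then converge uniformly to $\gamma$, and their signatures converge to $g$.
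\end{proof}

\begin{remark}
For $N\le4$ the map $\mu$ is a homeomorphism, so the signature extends continuously, in the uniform topology, to all Jordan curves of zero area. For $N\ge5$ it is unbounded in every uniform neighbourhood of every such curve, including the circle. The distinction between levels four and five, found in \cite{bnq} for general closed paths, is therefore already present within the class of Jordan curves.
\end{remark}

\section{Extension to open arcs and general Lie groups}\label{sec.lie}

An open arc can end inside a spiral without having to come out again. This removes all constraints, and nilpotency is no longer needed.

Let $H$ be a Lie group and let $X,Y$ be elements of its Lie algebra. The \emph{holonomy} $h(\gamma)\in H$ of a rectifiable path $\gamma=(x,y)$ is the terminal value of the solution of
\[
dh_t=h_t\,(X\,dx_t+Y\,dy_t),\qquad h_0=1 .
\]
It is multiplicative under concatenation, and a segment with increment $(a,b)$ has holonomy $\exp(aX+bY)$. For $H=G$ and $(X,Y)=(e_1,e_2)$ it is the signature.

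\begin{theorem}\label{thm.arcs}
For every rectifiable planar path with distinct endpoints, there is a simple polygonal arc with the same endpoints and the same holonomy.
\end{theorem}

\begin{proof}
After a similarity of the plane and the corresponding linear change of $X,Y$, the path goes from $0$ to $v=2e_1$. Put $u=e_1$.

Replace $X,Y$ by $(X,e_1),(Y,e_2)$, and replace $H$ by the connected Lie subgroup of $H\times\R^2$ whose Lie algebra $\fh$ they generate, with its Lie group topology. The increment of a path is then given by a homomorphism $\pi:H\to\R^2$. In this proof $K$ denotes its kernel, which is connected because $\R^2$ is simply connected. The Lie algebra $\fk=[\fh,\fh]$ of $K$ is the ideal generated by $J=[X,Y]$, so it is spanned by $\Ad_HJ$. We must show that every element of $\pi^{-1}(v)$ is the holonomy of a simple arc from $0$ to $v$.

\emph{Step 1: an auxiliary arc.} Consider the polygonal arcs $T$ which start at $v$ with a horizontal edge and along which $x$ is strictly increasing. Choose one for which the space
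\[
E=\operatorname{span}\{\Ad_{h(T|_{[0,t]})}J:\ 0\le t\le1\}
\]
has maximal dimension. Let $\Psi_n$ be defined as in Lemma \ref{lem.open}, with $X_\pm=X\pm Y$. Prolonging $T$ does not enlarge $E$, so $\Ad_{h(T)\Psi_n(t)}J\in E$ whenever all $t_i>0$. By analyticity this holds for all $t$. By Chow's theorem $\Ad_HJ\subset E$, so $E=\fk$.

By continuity, $\fk$ is spanned by finitely many elements $\xi_i=\Ad_{a_i}J$, where $a_i=h(T|_{[0,t_i]})$ and $T(t_i)$ is not a vertex. Since $K$ is connected, each of its elements is a finite product of elements $\exp(s\xi_i)$ with $s\in\R$.

\emph{Step 2: one factor.} Fix $i$, $s\in\R$ and an open set $U\supset T$. We claim that $\exp(s\xi_i)$ can be approximated arbitrarily well by elements
\begin{equation}\label{eq.factor}
h\big([v,z]*P*[z,v]\big)^n,\qquad n\in\Z.
\end{equation}
Here $P$ is a simple closed polygon which has $T$ in its interior, bounds a closed region contained in $U$, and meets $[u,v]$ only at $z$, perpendicularly and not at a vertex.

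Let $Q$ be a square of small side $r$, lying on the right of $T$, with one side on $T$ starting at $T(t_i)$. As a loop at this point, $\partial Q$ has holonomy $\exp(r^2J+O(r^3))$. With $n=\lfloor s/r^2\rfloor$ we get
\[
\big(a_ih(\partial Q)a_i^{-1}\big)^n\longrightarrow\exp(s\xi_i)\qquad\text{as }r\to0 .
\]
Now fix $r$ and $n$. Let $P$ be the outer parallel polygon of $T\cup Q$ at distance $\delta$, with square caps at the two ends of $T$. As $\delta\to0$, it tends to the path which follows $T$, making a detour along the other three sides of $Q$, and then returns along $T$. This path has holonomy $a_ih(\partial Q)a_i^{-1}$. The claim follows.

\emph{Step 3: products.} Let $k=\exp(s_1\xi_{i_1})\cdots\exp(s_q\xi_{i_q})\in K$. Apply Step 2 to the first factor with $U=\{x>1\}$, obtaining $P_1$, $z_1$ and $n_1$. Apply it to the second factor with $U$ equal to the interior of $P_1$, and so on. The path
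\[
[u,z_1]*P_1^{n_1}*[z_1,z_2]*\dots*P_q^{n_q}*[z_q,v]
\]
has holonomy $h([u,v])$ times the product of the elements \eqref{eq.factor}, which is arbitrarily close to $h([u,v])k$. By Lemma \ref{lem.spiral}, the set $A$ of holonomies of simple polygonal arcs from $u$ to $v$ contained in $\{u\}\cup\{x>1\}$ is therefore dense in $\pi^{-1}(v-u)$.

\emph{Step 4: exact correction.} Let $B$ be the window with $\sigma=[0,u]$. The proof of Lemma \ref{lem.open} uses only Chow's theorem, Sard's theorem and analyticity, so it applies in $H$. Hence the holonomies of crossings of $B$ contain a non-empty open subset $O$ of $\pi^{-1}(u)$.

Given $g\in\pi^{-1}(v)$, the open subset $O^{-1}g$ of $\pi^{-1}(v-u)$ meets $A$. So $g=h(\alpha*c)$, where $\alpha$ is a crossing of $B$ and $c$ is an arc as in Step 3. Apart from their common point $u$, these arcs lie on opposite sides of the line $x=1$. Thus $\alpha*c$ is simple.
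\end{proof}

\begin{corollary}
For every $N$, every $g\in G^N$ with $\pi(g)\ne0$ is the signature of a simple polygonal arc.
\end{corollary}

Together with Theorem \ref{thm.main}, this describes the truncated signatures of all simple rectifiable planar curves, open or closed.

\end{document}
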